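\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\scpr}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Optimal Product Expansions on the Fock Space,\\ from Bounded to Quasi-analytic Symbols}
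\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the product of two Toeplitz operators on the Fock space can be computed from derivatives of the symbols. Hagger obtained the error $o(t^k)$ from $2k$ derivatives on each symbol. We show that, after a rearrangement of the terms, $2k$ derivatives in total suffice, however they are divided between the symbols. We then find the optimal error for every pair of Denjoy--Carleman classes and every pair of H\"older classes. If one symbol is quasi-analytic and the other is merely bounded, the expansion is summable to the exact product. This fails in every class that is not quasi-analytic.
\end{abstract}

\section{Introduction}

The product of two Toeplitz operators depends non-locally on their symbols, yet deformation quantization describes it by a local formula. This paper is about the size of the discrepancy. For $t>0$ let $\mathrm{d}\mu_t(z)=(\pi t)^{-n}e^{-\abs{z}^2/t}\dd z$ on $\C^n$. The Fock space $H^2_t$ consists of the entire functions in $L^2(\mu_t)$. We write $P^{(t)}$ for the orthogonal projection onto it and $T^{(t)}_f=P^{(t)}M_f$ for the Toeplitz operator with bounded symbol $f$. The local formula in question is the formal series
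\begin{equation}\label{sharp}
f\sharp_t g=\sum_{\alpha\in\N_0^n}\frac{(-t)^{\abs{\alpha}}}{\alpha!}(\partial^\alpha f)(\dbar^\alpha g).
\end{equation}
Let $S_k^{(t)}(f,g)$ be the Toeplitz operator whose symbol is the partial sum over $\abs{\alpha}\le k$. The product expansion of order $k$ is the statement
\begin{equation}\label{expansion}
\norm{T_f^{(t)}T_g^{(t)}-S_k^{(t)}(f,g)}=o(t^k)\qquad(t\to0).
\end{equation}

Coburn \cite{Coburn} and Borthwick \cite{Borthwick} treated $k\le1$, using a number of derivatives that grows with $n$. For $k=0$ it suffices that one of the two bounded symbols is uniformly continuous \cite{BaCoHa}. Charles and Polterovich \cite{ChPo} bounded the remainder after $S^{(t)}_{k-1}$ by $O(t^k)$ when $f$ has $2k$ and $g$ has $k$ bounded derivatives. Hagger \cite[Theorem 1]{Hagger} proved \eqref{expansion} for $f,g\in C^{2k}_{buc}$, the space of functions whose derivatives up to order $2k$ are bounded and uniformly continuous, and asked for the least number of derivatives needed. On complex projective spaces, Aschieri, Ruba and Solovej \cite{AsRuSo} obtained a remainder of order $k$ from $k$ derivatives on each symbol.

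Unequal regularity appears in Lerner's Wick calculus \cite[Section 2.4]{Lerner}, where $S_1^{(t)}$ is shown to have error $O(t)$ if one symbol is bounded and the other has bounded second derivatives. See \cite{AnMo,CoGr,CoRo} for expansions of higher order in this spirit. At the other end of the range, analytic symbols on K\"ahler manifolds give exponentially small errors \cite{Charles,Deleporte}. Bauer \cite{Bauer} showed that \eqref{sharp} converges and gives the exact product if both symbols are heat transforms, at time $t$, of bounded functions.

We treat this whole range, with independent assumptions on $f$ and $g$. Put $\abs{f}_j=\sup\norm{D_{\theta_1}\cdots D_{\theta_j}f}_\infty$, where the $D_{\theta_i}$ are real derivatives along unit vectors, and $\omega_j(f,r)=\sup_{\abs{u}\le r}\abs{f(\cdot-u)-f}_j$. The space $W^{p,\infty}$ is defined by $\abs{f}_j<\infty$ for $j\le p$, and $C_b^\infty=\bigcap_pW^{p,\infty}$.

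We also allow symbols $h$ that are finite sums of distributional derivatives of bounded functions. Then $T_h^{(t)}$ is defined on holomorphic polynomials by $\scpr{T^{(t)}_h\phi}{\psi}=\int h\phi\bar\psi\dd\mu_t$, read as a distributional pairing. It is bounded by Lemma \ref{lemPsi} below. If $f\in W^{p,\infty}$, $g\in W^{q,\infty}$ and $2\abs{\alpha}\le p+q$, the rule $(DF)G=D(FG)-F(DG)$ turns $(\partial^\alpha f)(\dbar^\alpha g)$ into such a symbol. The result is unambiguous, being the limit of the same expression in mollifications of $f$ and $g$. So $S_k^{(t)}(f,g)$ makes sense as soon as $p+q\ge2k$.

Now let $p\le q$. Apply this rule to every term of \eqref{sharp} until $f$ carries at most $p$ derivatives, and discard whatever contains more than $q$ derivatives of $g$. What remains is the finite sum
\begin{equation}\label{sharppq}
\begin{split}
f\sharp_t^{p,q}g={}&\sum_{\abs{\alpha}<p}\frac{(-t)^{\abs{\alpha}}}{\alpha!}(\partial^\alpha f)(\dbar^\alpha g)\\
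&+\sum_{\abs{\alpha}=p}\ \sum_{2\abs{\beta}+\abs{\gamma}\le q-p}\binom{p+\abs{\beta+\gamma}}{p}^{-1}\frac{(-t)^{p+\abs{\gamma}}t^{\abs{\beta}}}{\alpha!\,\beta!\,\gamma!}\,\partial^\gamma\big((\partial^\alpha f)(\partial^\beta\dbar^{\alpha+\beta+\gamma}g)\big).
\end{split}
\end{equation}
For $2m\le q-p$ nothing of order $t^{p+m}$ is discarded: the terms with $\abs{\beta+\gamma}=m$ add up to the term of that order in \eqref{sharp}.

\begin{thm}\label{thmA}
Let $0\le p\le q$, $f\in W^{p,\infty}$ and $g\in W^{q,\infty}$. Then for all $t>0$
\[\norm{T_f^{(t)}T_g^{(t)}-T^{(t)}_{f\sharp_t^{p,q}g}}\le C_{n,p,q}\,t^{\frac{p+q}{2}}\,\abs{f}_p\,\omega_q(g,\sqrt t).\]
In particular, the error is $o(t^k)$ whenever $p+q=2k$ and $g\in C^q_{buc}$.
\end{thm}

Taking adjoints exchanges the roles of the symbols. The balanced case $p=q=k$, which already contains Hagger's theorem, is a flat counterpart of \cite{AsRuSo}. The point of Theorem \ref{thmA} is that every other split works as well, including the one in which $f$ is only bounded and measurable. If the terms of \eqref{sharp} are left as they are, then exactly one derivative can be traded:

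\begin{cor}\label{cor}
Let $k,p,q\in\N_0$. The expansion \eqref{expansion} holds for all $f\in C^p_{buc}$ and $g\in C^q_{buc}$ if and only if $p+q\ge2k$ and $\min\{p,q\}\ge k-1$.
\end{cor}

To measure what local formulas can achieve at all, define for function spaces $X$ and $Y$
\[E_t(X,Y)=\inf_B\ \sup\big\{\norm{T_f^{(t)}T_g^{(t)}-T^{(t)}_{B(f,g)}}:f,g\in C_b^\infty,\ \norm{f}_X\le1,\ \norm{g}_Y\le1\big\},\]
where $B$ runs through the bidifferential operators with constant coefficients. By a \emph{scale} we mean a non-decreasing sequence $\ba=(a_1,a_2,\dots)$ of positive numbers that is finite (possibly empty) or tends to infinity. It defines a space $\cC_\ba$ with norm
\[\norm{f}_\ba=\sup_j\frac{\abs{f}_j}{a_1\cdots a_j},\]
where $j$ runs from $0$ to the length of $\ba$. The empty scale gives $L^\infty$ and a scale of length $p$ gives $W^{p,\infty}$. Infinite scales give the Denjoy--Carleman classes, which are quasi-analytic exactly when $\sum1/a_j=\infty$. For a scale $\bc$ put
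\begin{equation}\label{epsdef}
\eps_\bc(t)=\sup_{0\le\rho_j\le1}\ \Big(\prod_j\rho_j\Big)\exp\Big(-\frac1t\Big(\sum_j\frac{\rho_j}{c_j}\Big)^2\Big).
\end{equation}

\begin{thm}\label{thmB}
Let $\ba$ and $\bb$ be scales, and let $\bc$ consist of the entries of both, arranged in non-decreasing order. Then for all $t>0$
\[C^{-1}\eps_\bc(t/C)\le E_t(\cC_\ba,\cC_\bb)\le C\eps_\bc(Ct),\]
where $C$ depends only on $n$.
\end{thm}

So the optimal error depends only on the combined regularity of the symbols. It is of order $t^{(p+q)/2}$ for $W^{p,\infty}\times W^{q,\infty}$. For a bounded symbol and a symbol of Gevrey order $s>1$, its logarithm is of order $-t^{-1/(2s-1)}$ (Remark \ref{remeps}). It is zero if and only if one of the two classes is quasi-analytic. In the quasi-analytic and in the symmetric case, the optimal accuracy is reached by averaging the partial sums of \eqref{sharp} itself.

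\begin{thm}\label{thmC}
Let $\bb$ be a scale.
\begin{itemize}
\item[(a)] For $\ba=\bb$, Theorem \ref{thmB} remains true if $B$ is restricted to convex combinations of the partial sums of \eqref{sharp}.
\item[(b)] If $\sum1/b_j=\infty$, there are finitely supported probability vectors $(\lambda_{m,k})_{k\ge0}$, $m\in\N$, depending only on $\bb$ and $n$, such that
\[\Big\lVert T_f^{(t)}T_g^{(t)}-\sum_k\lambda_{m,k}S_k^{(t)}(f,g)\Big\rVert\le\frac1m\norm{f}_\infty\norm{g}_\bb\]
for all $f\in L^\infty$, $g\in\cC_\bb$ and $0<t\le m$. Moreover, $\lambda_{m,k}\to0$ as $m\to\infty$ for each $k$.
\item[(c)] If $\sum1/b_j<\infty$, there are smooth $f,g\in\cC_\bb$ for which every term of \eqref{sharp} vanishes, but $T_f^{(t)}T_g^{(t)}\ne0$ for every $t>0$.
\end{itemize}
\end{thm}

Thus, for quasi-analytic $g$, a regular summation method recovers the product exactly at every fixed $t$. In particular, if $S_k^{(t)}(f,g)$ converges as $k\to\infty$, its limit is $T_f^{(t)}T_g^{(t)}$.

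One might expect that fractional derivatives can be traded as freely as whole ones. This is false, and the exceptions can be listed. Let $C^{p,\sigma}$ be the H\"older space with norm $\sum_{j\le p}\abs{f}_j+[f]_{p,\sigma}$, where $[f]_{p,\sigma}=\sup_{r>0}r^{-\sigma}\omega_p(f,r)$.

\begin{thm}\label{thmD}
Let $p,q\in\N_0$ and $\sigma,\tau\in(0,1)$. As $t\to0$,
\[E_t(C^{p,\sigma},C^{q,\tau})\asymp\begin{cases}t^{(p+q+\sigma+\tau)/2}&\text{if }p=q\text{ or }\sigma+\tau>1,\\ t^{(p+q+\max\{\sigma,\tau\})/2}&\text{otherwise.}\end{cases}\]
\end{thm}

Section 2 contains the proofs of Theorem \ref{thmA} and Corollary \ref{cor}. Theorems \ref{thmB}, \ref{thmC} and \ref{thmD} are proved in Sections 3, 4 and 5. Section 6 records what remains open.

\section{Proof of Theorem \ref{thmA}}

Two reductions are used throughout. First, a dilation followed by a Weyl operator is a unitary map that carries every $T^{(t)}_h$ to $T^{(1)}_{h(z_0+\sqrt t\,\cdot)}$. We therefore prove our estimates for $t=1$, and then omit $t$ from the notation.

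Second, we may assume $f,g\in C_b^\infty$. Indeed, mollification increases none of our seminorms, and the bounded derivatives of $f$ and $g$ are recovered as bounded almost everywhere limits. Hence $T_fT_g$ is recovered as a strong limit, and symbols such as \eqref{sharppq} as limits of tempered distributions. Matrix elements between polynomials converge, so norm bounds pass to the limit.

We begin by continuing the translates of a Toeplitz operator analytically.

\begin{lem}\label{lemPsi}
For $h\in L^\infty$ and $v,w\in\C^n$ there is a bounded operator $\Psi_h(v,w)$ on $H^2$ with
\begin{equation}\label{Psi}
\scpr{\Psi_h(v,w)\phi}{\psi}=\frac1{\pi^n}\int h(z)\phi(z-v)\overline{\psi(z-w)}e^{-\scpr{z-v}{z-w}}\dd z
\end{equation}
for all holomorphic polynomials $\phi,\psi$. It has the following properties.
\begin{itemize}
\item[(a)] $\norm{\Psi_h(v,w)}\le e^{\abs{v-w}^2/2}\norm{h}_\infty$ and $\Psi_{h(\cdot+u)}(v,w)=\Psi_h(v+u,w+u)$.
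\item[(b)] $\norm{T_{\partial^\gamma\dbar^\delta h}}\le C_{\gamma,\delta}\norm{h}_\infty$, and
\[\Psi_h(v,w)=\sum_{\gamma,\delta}\frac{v^\gamma\bar w^\delta}{\gamma!\,\delta!}T_{\partial^\gamma\dbar^\delta h}\]
in norm, uniformly for $\norm{h}_\infty\le1$ and $(v,w)$ in bounded sets.
\item[(c)] $\norm{\partial_v^\gamma\Psi_h(v,0)}\le e^{3n/2}\gamma!\,e^{3\abs{v}^2/4}\norm{h}_\infty$. If $h\in C_b^\infty$, then $\partial_v^\gamma\Psi_h=\Psi_{\partial^\gamma h}$.
\end{itemize}
\end{lem}

\begin{proof}
Define $V_v$ on $L^2(\mu)$ by $V_v\phi(z)=e^{\scpr{v}{z}}\phi(z-v)$. Then $\norm{V_v\phi}=e^{\abs{v}^2/2}\norm{\phi}$, and
\[\Psi_h(v,w)=e^{-\scpr{v}{w}}PV_w^*M_hV_vP\]
satisfies \eqref{Psi}. This and a change of variables give (a). The map $v\mapsto V_vP$ is locally bounded and weakly holomorphic on polynomials, hence holomorphic in norm. So $\Psi_h$ is entire in $(v,\bar w)$. On the factor multiplying $h$ in \eqref{Psi}, the derivatives $\partial_v$ and $\dbar_w$ act as $-\partial_z$ and $-\dbar_z$. This identifies the Taylor coefficients and proves the last assertion of (c). Everything else follows from (a) and Cauchy's estimates. For (c), use polydiscs of radius $1$ and $\frac12(\abs{v}+\sqrt n)^2\le\frac34\abs{v}^2+\frac32n$.
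\end{proof}

All our upper bounds come from the operator-valued function
\begin{equation}\label{Phi}
\Phi_{f,g}(u)=PM_fV_uM_gP=\Psi_{f\,g(\cdot-u)}(u,0)=\Psi_{f(\cdot+u)\,g}(0,-u).
\end{equation}
The next lemma says that the product is a Gaussian mean of $\Phi_{f,g}$, and that \eqref{sharp} is the heat series for this mean. We write $\Delta=\sum_j\partial_j\dbar_j$.

\begin{lem}\label{lemPhi}
Let $f,g\in C_b^\infty$. Then $\Phi=\Phi_{f,g}$ is smooth in norm, $\norm{\Phi(u)}\le e^{\abs{u}^2/2}\norm{f}_\infty\norm{g}_\infty$, and
\begin{equation}\label{heat}
T_fT_g=\int\Phi\dd\mu,\qquad\frac{\Delta^j\Phi}{j!}=(-1)^j\sum_{\abs{\alpha}=j}\frac{\Phi_{\partial^\alpha f,\dbar^\alpha g}}{\alpha!},\qquad S_k(f,g)=\sum_{j\le k}\frac{\Delta^j\Phi(0)}{j!}.
\end{equation}
The function $H(s)=\int\Phi\dd\mu_s$ is smooth on $[0,1]$, with $H^{(j)}(s)=\int\Delta^j\Phi\dd\mu_s$. Here $\mu_0$ is the point mass at $0$.
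\end{lem}

\begin{proof}
Smoothness and the bound follow from \eqref{Phi} and Lemma \ref{lemPsi}. For $\phi\in L^2(\mu)$, substituting $w=z-u$ gives
\[\int V_u\phi(z)\dd\mu(u)=\int\phi(w)e^{\scpr{z}{w}}\dd\mu(w)=P\phi(z),\]
which proves the first identity. Since $\Psi_h(u,0)$ is holomorphic and $\Psi_h(0,-u)$ is antiholomorphic in $u$, the last two expressions in \eqref{Phi} show that
\[\dbar_j\Phi_{f,g}=-\Phi_{f,\dbar_jg},\qquad\partial_j\Phi_{f,g}=\Phi_{\partial_jf,g}.\]
Together with $\Phi_{f,g}(0)=T_{fg}$ this gives the other two identities. It also shows that every derivative of $\Phi$ is $O(e^{\abs{u}^2/2})$. The density of $\mu_s$ solves the heat equation $\partial_s=\Delta$, so the formula for $H^{(j)}$ follows by integration by parts.
\end{proof}

We now expand twice: first in the time $s$, which uses the derivatives that both symbols have, and then in the smoother symbol alone, as is done in \cite{CoGr,Lerner}.

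\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\mathrm{d}\nu_p(s)=p(1-s)^{p-1}\dd s$ on $[0,1]$ for $p\ge1$, and let $\nu_0$ be the point mass at $1$. Then $\int s^m\dd\nu_p=\binom{p+m}{p}^{-1}$. With $S_{-1}=0$, Taylor's formula for $H$ reads
\begin{equation}\label{taylorH}
T_fT_g=S_{p-1}(f,g)+(-1)^p\sum_{\abs{\alpha}=p}\frac1{\alpha!}\iint\Phi_{\partial^\alpha f,\dbar^\alpha g}\dd\mu_s\dd\nu_p(s).
\end{equation}
For $G\in C_b^\infty$ define $\cR_uG$ by
\[G(\cdot-u)=\sum_{\abs{\beta}+\abs{\delta}\le q-p}\frac{(-u)^\beta(-\bar u)^\delta}{\beta!\,\delta!}\partial^\beta\dbar^\delta G+\cR_uG,\]
so that
\begin{equation}\label{taylorG}
\norm{\cR_uG}_\infty\le\abs{u}^{q-p}\omega_{q-p}(G,\abs{u})\le(1+\abs{u})^{q-p+1}\omega_{q-p}(G,1).
\end{equation}
Insert this expansion, with $F=\partial^\alpha f$ and $G=\dbar^\alpha g$, into $\Phi_{F,G}(u)=\Psi_{F\,G(\cdot-u)}(u,0)$. By Lemma \ref{lemPsi}(b) and polar coordinates in each variable,
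\[\int u^\beta\bar u^\delta\Psi_h(u,0)\dd\mu_s(u)=\begin{cases}s^{\abs{\delta}}\dfrac{\delta!}{\gamma!}T_{\partial^\gamma h}&\text{if }\delta=\beta+\gamma\text{ with }\gamma\in\N_0^n,\\0&\text{otherwise.}\end{cases}\]
After integration against $\nu_p$, the Taylor polynomial thus contributes exactly the Toeplitz operator of the second line of \eqref{sharppq}. The remainder $R^{p,q}(f,g)=T_fT_g-T_{f\sharp^{p,q}g}$ is therefore
\begin{equation}\label{remainder}
R^{p,q}(f,g)=(-1)^p\sum_{\abs{\alpha}=p}\frac1{\alpha!}\iint\Psi_{(\partial^\alpha f)\,\cR_u\dbar^\alpha g}(u,0)\dd\mu_s(u)\dd\nu_p(s).
\end{equation}
The integrals $\int(1+\abs{u})^{q-p+1}e^{\abs{u}^2/2}\dd\mu_s$ are bounded for $s\le1$. So \eqref{taylorG} and Lemma \ref{lemPsi}(a) give $\norm{R^{p,q}(f,g)}\le C\abs{f}_p\,\omega_q(g,1)$. Apply this to $f(\sqrt t\,\cdot)$ and $g(\sqrt t\,\cdot)$.
\end{proof}

For lower bounds we use symbols depending only on $x=\operatorname{Re}z_1$. Put $e_\xi=e^{i\xi x}$ for $\xi\in\R$.

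\begin{lem}\label{lemtest}
\begin{itemize}
\item[(a)] $T^{(t)}_{e_\xi}T^{(t)}_{e_\eta}=e^{t\xi\eta/4}T^{(t)}_{e_{\xi+\eta}}$, and $S_k^{(t)}(e_\xi,e_\eta)$ results from replacing the factor $e^{t\xi\eta/4}$ by its Taylor polynomial of degree $k$ in $t$. For a finite sum $h=\sum h_\xi e_\xi$ we have $\norm{T_h^{(t)}}\ge e^{-t\xi^2/4}\abs{h_\xi}$ for each $\xi$.
\item[(b)] If $t=1$ and $f,g$ are bounded functions of $x$, then
\[\scpr{T_fT_g1}{1}=\frac2{\sqrt3\,\pi}\iint_{\R^2}f(x)g(x')e^{-\frac43(x^2+x'^2-xx')}\dd x\dd x'.\]
\end{itemize}
\end{lem}

\begin{proof}
(a) For $t=1$ we have $\Delta\Phi=\frac{\xi\eta}4\Phi$, hence $H'=\frac{\xi\eta}4H$, and the first two claims follow. The Berezin transform of $T_h^{(t)}$ is $\sum h_\xi e^{-t\xi^2/4}e_\xi$. It is bounded by $\norm{T_h^{(t)}}$, and so is each of its coefficients.

(b) The left-hand side equals $\iint f(z)g(w)e^{\scpr{z}{w}}\dd\mu(z)\dd\mu(w)$. The variables $z_j,w_j$ with $j\ge2$ integrate to $1$. For $z_1=x+iy$ and $w_1=x'+iy'$, use
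\[\iint e^{-y^2-y'^2+yy'+i(yx'-xy')}\dd y\dd y'=\frac{2\pi}{\sqrt3}e^{-\frac13(x^2+x'^2-xx')}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As $S^{(t)}_k(f,g)^*=S^{(t)}_k(\bar g,\bar f)$, we may assume $p\le q$. For sufficiency it is enough to consider $(p,q)=(k,k)$ and $(k-1,k+1)$. The first case is contained in Theorem \ref{thmA}. In the second, the terms of \eqref{sharppq} that do not belong to $S_k^{(t)}$ are multiples of $t^{k+1}\partial^\gamma h$ with $\abs{\gamma}=2$ and $h\in C^0_{buc}$. By Lemma \ref{lemPsi}(b) and scaling, $t\norm{T^{(t)}_{\partial^\gamma h}}\le C\norm{h}_\infty$. The left-hand side tends to $0$ for $h\in C_b^\infty$, and by density for all $h\in C^0_{buc}$. So these terms are $o(t^k)$.

Suppose $p+q<2k$. Take $0\le\chi\in C_c^\infty((1,2))$ with $\chi\ne0$, let $\delta_j=8^{-j}$, and put
\[f=\sum_{j\ge1}\frac{\delta_j^p}{j}\chi\Big(\frac{x-j}{\delta_j}\Big)\in C^p_{buc},\qquad g=\sum_{j\ge1}\frac{\delta_j^q}{j}\chi\Big(\frac{j-x}{\delta_j}\Big)\in C^q_{buc}.\]
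These are $C^\infty$ functions with disjoint supports, so all terms of \eqref{sharp} are defined and vanish. For $t=\delta_j^2$, translate by $j$, rescale and apply Lemma \ref{lemtest}(b), whose kernel is positive. This gives $\norm{T_f^{(t)}T_g^{(t)}}\ge cj^{-2}t^{(p+q)/2}$, and \eqref{expansion} fails.

Finally suppose $p\le k-2$. Let $g=e_1$, and consider the bounded linear maps
\[L_tf=t^{-k}\big(T^{(t)}_fT^{(t)}_g-S_k^{(t)}(f,g)\big),\qquad0<t\le1,\]
on $C^p_{buc}$. For $\xi=t^{-1/2}$, the function $e_\xi$ has norm $O(t^{-p/2})$, while $\norm{L_te_\xi}\ge ct^{-k}t^{(k+1)/2}$ by Lemma \ref{lemtest}(a). Hence $\norm{L_t}\ge ct^{(p+1-k)/2}\to\infty$. The uniform boundedness principle provides an $f$ for which \eqref{expansion} fails.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

The dilation $f\mapsto f(\sqrt t\,\cdot)$ multiplies scales by $\sqrt t$, and $\eps_{\sqrt t\bc}(s)=\eps_\bc(ts)$. So again $t=1$ suffices. If $\bc$ is infinite, then
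\begin{equation}\label{limit}
\eps_{(c_1,\dots,c_K)}(s)\to\eps_\bc(s)\qquad(K\to\infty).
\end{equation}
Indeed, the functions maximized in \eqref{epsdef} for the truncated scales are continuous on the compact space $[0,1]^\N$ and decrease to the one for $\bc$, so their maxima converge to its supremum. Truncating a scale enlarges the unit ball. It is therefore enough to prove the upper bound for finite scales, with constants independent of their lengths.

We will apply the fundamental theorem of calculus repeatedly and stop as soon as the integration variable lies above a barrier. This is a quantitative variant of the real-variable approach to the Denjoy--Carleman theorem due to Bang \cite{Bang} and Cohen \cite{Cohen}.

Let $\bc=(c_1,\dots,c_K)$ and
\[d_i=\frac1{12c_i},\qquad x_m=d_{m+1}+\dots+d_K\quad(0\le m\le K).\]
Fix a set $J\subset\{0,\dots,K\}$ containing $0$, $K$ and every $m$ with $c_m<c_{m+1}$. For $r>0$, a \emph{chain} of length $m$ is a point $(y_1,\dots,y_m)$ with $r=:y_0>y_1>\dots>y_m>0$. We define two sets of chains of length $m$:
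\begin{align*}
A_m(r)&=\{y:y_i\le x_i\text{ for all }i\in J,\ i\le m\},\\
Z_m(r)&=\{y:y_i\le x_i\text{ for all }i\in J,\ i<m,\text{ and }y_m>x_m\}\qquad(m\in J).
\end{align*}
There is one chain of length $0$, and it has measure $1$. Note that $A_K(r)=\emptyset$, since $x_K=0$. If $l<m$ are consecutive elements of $J$, the extensions to length $m$ of the chains in $A_l(r)$ form the disjoint union of $A_m(r)$ and $Z_m(r)$.

\begin{lem}\label{lemchain}
With $C_0=8\cdot24^2$, we have for all $r>0$
\[\sum_{m\in J}c_1\cdots c_m\abs{Z_m(r)}\le2\eps_\bc(C_0)e^{r^2/8}.\]
\end{lem}

\begin{proof}
Suppose $Z_m(r)\ne\emptyset$, so that $x_m<r$. Put $\rho_i=\min\{1,r/(md_i)\}$ for $1\le i\le m$ and $\rho_i=1$ for $i>m$. Then $\sum\rho_i/c_i=12\sum\rho_id_i\le12(r+x_m)\le24r$. By \eqref{epsdef},
\[\rho_1\cdots\rho_m\le\eps_\bc(C_0)e^{r^2/8}.\]
It remains to show that $c_1\cdots c_m\abs{Z_m(r)}\le2^{-m}\rho_1\cdots\rho_m$. This is clear for $m=0$, so let $m\ge1$. Then $r\le x_0$.

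Define $d(y)=d_i$ for $y\in(x_i,x_{i-1}]$. This is a non-decreasing function on $(0,x_0]$. Let $y\in Z_m(r)$ and $1\le i\le m$, and let $l$ be the largest element of $J$ with $l<i$. Then $d_{l+1}=d_i$ and $y_i<y_l\le x_l$, so $d(y_i)\le d_i$. The function $\tilde d=\min\{d,r/m\}$ therefore satisfies
\[\tilde d(y_i)\le\rho_id_i,\qquad\int_{x_m}^r\frac{\mathrm{d}y}{\tilde d(y)}\le\int_{x_m}^{x_0}\frac{\mathrm{d}y}{d(y)}+m=2m.\]
Consequently
\[\abs{Z_m(r)}\le\prod_{i\le m}\rho_id_i\int_{r>y_1>\dots>y_m>x_m}\ \prod_{i\le m}\frac{\mathrm{d}y_i}{\tilde d(y_i)}\le\frac{(2m)^m}{m!}\prod_{i\le m}\rho_id_i\le\Big(\frac{2e}{12}\Big)^m\prod_{i\le m}\frac{\rho_i}{c_i}.\]
Since $2e/12<1/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Upper bound.} Let the scales be finite, $J=\{0,\dots,K\}$ and $\norm{f}_\ba,\norm{g}_\bb\le1$. Among $c_1,\dots,c_m$, let $p_m$ entries come from $\ba$ and $q_m$ from $\bb$. Fix $z$ and $u=r\theta$ with $\abs{\theta}=1$, and put $F(s)=f(z-s\theta)$ and $G(s)=g(z-s\theta)$. For a chain $y$ of length $m$, let $s_m$ be the sum of the $y_{i-1}-y_i$ over those $i\le m$ for which $c_i$ comes from $\ba$. Set
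\[I_m(y)=(-1)^{p_m}F^{(p_m)}(s_m)\,G^{(q_m)}(s_m+y_m).\]
Then $I_0=f(z)g(z-u)$, $\abs{I_m}\le c_1\cdots c_m$ and $0\le s_m\le s_m+y_m\le r$.

If $c_{m+1}$ comes from $\ba$, we move the argument of $F^{(p_m)}$ to $s_m^*=s_m+y_m$. Otherwise we move the argument of $G^{(q_m)}$ to $s_m^*=s_m$. In both cases the fundamental theorem of calculus gives
\[I_m(y)=h_{m,\theta}(z-s_m^*\theta)+\int_0^{y_m}I_{m+1}(y,y_{m+1})\dd y_{m+1},\qquad h_{m,\theta}=(-1)^{q_m}(D_\theta^{p_m}f)(D_\theta^{q_m}g).\]
Use this identity on $A_m(r)$, and leave $I_m$ unchanged on $Z_m(r)$. This yields
\[f(z)g(z-u)=\sum_{m<K}\int_{A_m(r)}h_{m,\theta}(z-s_m^*\theta)\dd y+\sum_{m\le K}\int_{Z_m(r)}I_m\dd y.\]
Lemma \ref{lemchain} bounds the last sum uniformly in $z$. By \eqref{Phi} and Lemma \ref{lemPsi}(a),
\begin{equation}\label{local}
\Big\lVert\Phi_{f,g}(u)-\sum_{m<K}\int_{A_m(r)}\Psi_{h_{m,\theta}}(u-s_m^*\theta,-s_m^*\theta)\dd y\Big\rVert\le2\eps_\bc(C_0)e^{5r^2/8}.
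\end{equation}
The sets $A_m(r)$ are empty for $r>x_0$, so the arguments of $\Psi$ stay in a bounded set. Also $\norm{h_{m,\theta}}_\infty\le c_1\cdots c_m$. By Lemma \ref{lemPsi}(b), we may replace $\Psi$ by a Taylor polynomial at an additional cost of at most $\eps_\bc(C_0)$, with a degree independent of $f$, $g$ and $u$.

Now integrate against $\mathrm{d}\mu(u)$. The first term in \eqref{local} becomes $T_fT_g$. The second becomes $T_{B(f,g)}$, where $B(f,g)$ is a fixed linear combination of derivatives of products of a $p_m$-th derivative of $f$ and a $q_m$-th derivative of $g$. Hence $E_1(\cC_\ba,\cC_\bb)\le C_n\eps_\bc(C_0)$. This $B$ makes sense on all of $\cC_\ba\times\cC_\bb$, so the estimate extends to non-smooth symbols.

\emph{Lower bound.} We use the classical construction of cut-off functions by repeated averaging \cite[Section 1.3]{Hormander}. Take $\rho_j\in(0,1]$ with $\prod\rho_j>0$ and $\ell=\sum\rho_j/c_j<\infty$. If there is no such choice, then $\eps_\bc=0$ and there is nothing to prove. Let $\rho_j'$ be the number attached to the entry $a_j$. Let $\chi$ be the distribution function of a sum of independent random variables that are uniformly distributed on the intervals $[0,2\rho_j'/a_j]$. Then $\chi=0$ on $(-\infty,0)$ and $\chi=1$ on $[2\ell,\infty)$. The derivative of the $j$-th density is a measure of total variation $a_j/\rho_j'$, so $\norm{\chi^{(m)}}_\infty\le\prod_{j\le m}a_j/\rho_j'$. Thus $f=(\prod\rho_j')\chi(x)$ satisfies $\norm{f}_\ba\le1$. Define $g$ in the same way from $\bb$, with $x$ replaced by $-x$. Restricting the integral in Lemma \ref{lemtest}(b) to $x,-x'\in[2\ell,2\ell+1]$ gives
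\[\scpr{T_fT_g1}{1}\ge\frac2{\sqrt3\,\pi}\,e^{-8-32\ell^2}\prod_j\rho_j.\]
After an arbitrarily small shift and mollification, $f$ and $g$ are smooth and have disjoint supports. Then $B(f,g)=0$ for every bidifferential operator $B$, even one with variable coefficients. So $E_1(\cC_\ba,\cC_\bb)\ge c\,\eps_\bc(1/32)$.
\end{proof}

\begin{rem}\label{remeps}
If $\prod\rho_j>0$, then the $\rho_j$ are bounded below. Hence $\eps_\bc=0$ if and only if $\sum1/c_j=\infty$. Otherwise it suffices to use $\rho_j^*=\min\{1,c_j/\Lambda\}$, $\Lambda>0$, in \eqref{epsdef}. To see this, choose $\Lambda$ with $\sum\rho_j^*/c_j=\sum\rho_j/c_j$ and add up the inequalities $\log\rho_j\le\log\rho_j^*+\Lambda(\rho_j-\rho_j^*)/c_j$.

For a fixed scale of length $K$ we get $\eps_\bc(t)\asymp t^{K/2}$ as $t\to0$. For $c_j=j^s$ with $s>1$, putting $\Lambda=N^s$ gives
\[-\log\eps_\bc(t)\asymp\inf_{N\ge1}\big(N+N^{2-2s}/t\big)\asymp t^{-1/(2s-1)}.\]
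\end{rem}

\section{Proof of Theorem \ref{thmC}}

Carleman \cite{Carleman} showed that a quasi-analytic function can be recovered from weighted sums of its Taylor series. We need a version for the heat series, with monotone weights and an error bound.

\begin{prop}\label{propheat}
Let $\ba$ be a scale, $\bc=(a_1,a_1,a_2,a_2,\dots)$ and $\eta>0$. There are numbers $1=\kappa_0\ge\kappa_1\ge\dots\ge0$, finitely many of them non-zero, with the following property. If $\Phi$ is a smooth function on $\C^n$ with values in a Banach space, and
\[\norm{(4\Delta)^j\Phi(u)}\le(a_1\cdots a_j)^2e^{3\abs{u}^2/4}\]
for all $u$ and all $j$ from $0$ to the length of $\ba$, then
\[\Big\lVert\int\Phi\dd\mu-\sum_j\kappa_j\frac{\Delta^j\Phi(0)}{j!}\Big\rVert\le C_n\eps_\bc(C_0)+\eta.\]
\end{prop}

\begin{proof}
By \eqref{limit} we may assume that $\ba$ has finite length $L$. We use Lemma \ref{lemchain} with $K=2L$ and $J=\{0,2,\dots,2L\}$. Let $M_j(r)$ be the mean of $(4\Delta)^j\Phi$ over the sphere $\abs{u}=r$. Since $4\Delta$ is the Laplacian of $\R^{2n}$, the divergence theorem gives
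\[M_j(r)=M_j(0)+\int_0^r\int_0^{y_1}(y_2/y_1)^{2n-1}M_{j+1}(y_2)\dd y_2\dd y_1.\]
Put $W_j(y)=\prod_{i=1}^j(y_{2i}/y_{2i-1})^{2n-1}\le1$. Iterating on the sets $A_{2j}(r)$, we find
\[M_0(r)=\sum_{j<L}M_j(0)\int_{A_{2j}(r)}W_j\dd y+\sum_{j\le L}\int_{Z_{2j}(r)}W_j(y)M_j(y_{2j})\dd y.\]
The last sum has norm at most $2\eps_\bc(C_0)e^{7r^2/8}$. Setting $r=\abs{u}$ and integrating against $\mathrm{d}\mu(u)$ proves the required estimate with
\begin{equation}\label{kappa}
\kappa_j=4^jj!\int\!\!\int_{A_{2j}(\abs{u})}W_j\dd y\dd\mu(u)\quad(j<L),\qquad\kappa_j=0\quad(j\ge L).
\end{equation}

We show that these numbers decrease and are at most $1$. Write $(n)_j=n(n+1)\cdots(n+j-1)$. By induction, the integral of $W_j$ over all chains of length $2j$ is $r^{2j}/(4^jj!\,(n)_j)$. Also $\int\abs{u}^{2j}\dd\mu=(n)_j$. So $4^jj!\,W_j\dd y\dd\mu$ is a probability measure, and for $j<L$ the number $\kappa_j$ is the probability that $y_{2i}\le x_{2i}$ for $0\le i\le j$. Under this measure, $y_0=\abs{u}$ and the ratios $\xi_i=y_i/y_{i-1}\in(0,1)$ are independent. Their densities are proportional to
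\[y_0^{2j+2n-1}e^{-y_0^2},\qquad\xi_i^{2j-i}\quad(i\text{ odd}),\qquad\xi_i^{2j-i+2n-1}\quad(i\text{ even}).\]
Passing from $j$ to $j+1$ multiplies each density by an increasing function, so each of $y_0,\xi_1,\dots,\xi_{2j}$ increases stochastically. The event in question is decreasing in these variables, and it acquires one more constraint. Hence $\kappa_{j+1}\le\kappa_j$.

Finally, $1-\kappa_0=\int\abs{Z_0(\abs{u})}\dd\mu(u)\le C_n\eps_\bc(C_0)$ and $\norm{\Phi(0)}\le1$. So we may replace $\kappa_0$ by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For $\Phi=\Phi_{f,g}$, the sum in Proposition \ref{propheat} is the convex combination $\sum_k(\kappa_k-\kappa_{k+1})S_k(f,g)$.

(a) Let $t=1$ and $\norm{f}_\bb,\norm{g}_\bb\le1$. By \eqref{heat},
\[\norm{(4\Delta)^j\Phi_{f,g}(u)}\le(4n)^j(b_1\cdots b_j)^2e^{\abs{u}^2/2}.\]
Apply Proposition \ref{propheat} to the scale $2\sqrt n\,\bb$ and let $\eta\to0$. The lower bound is unaffected by restricting $B$.

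(b) Let $t=1$, $\norm{f}_\infty\le1$ and $\norm{g}_\bb\le1$. Put $b_i'=\max\{b_i,i\}$. We differentiate $\Phi_{f,g}(u)=\Psi_{f\,g(\cdot-u)}(u,0)$ by Leibniz' rule, so that no derivative falls on $f$. For $\abs{\alpha}=j$, Lemma \ref{lemPsi}(c) gives
\begin{align*}
\norm{\partial^\alpha\dbar^\alpha\Phi_{f,g}(u)}&\le e^{3n/2}e^{3\abs{u}^2/4}\sum_{\gamma\le\alpha}\binom{\alpha}{\gamma}\abs{\gamma}!\,b_1\cdots b_{2j-\abs{\gamma}}\\
&\le e^{3n/2}e^{3\abs{u}^2/4}\,2^j\,b_1'\cdots b_{2j}'.
\end{align*}
So $e^{-3n/2}\Phi_{f,g}$ satisfies the hypothesis of Proposition \ref{propheat} with $a_i=\sqrt{8n}\,b_{2i}'$. By Cauchy's condensation test, $\sum_l2^l/b_{2^l}=\infty$. Hence $\sum_l\min\{2^l/b_{2^l},1\}=\infty$, and the same test gives $\sum1/a_i=\infty$. The term $\eps_\bc(C_0)$ in the proposition therefore vanishes, and the error can be made as small as we like.

Let $(\lambda_{m,k})_k$ be weights obtained in this way for the scale $\sqrt m\,\bb$ and the error $1/m$. For $t\le m$ we have $\norm{g(\sqrt t\,\cdot)}_{\sqrt m\bb}\le\norm{g}_\bb$, which proves the estimate.

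For the last assertion, take $t=1$ and $f=g=e_\xi$ with $\xi=b_1$. Put $\kappa_{m,j}=\sum_{k\ge j}\lambda_{m,k}\in[0,1]$. Lemma \ref{lemtest}(a) shows that $\sum_j(1-\kappa_{m,j})(\xi^2/4)^j/j!\to0$. So $\kappa_{m,j}\to1$ for each $j$, and $\lambda_{m,k}\to0$ for each $k$.

(c) The proof of the lower bound in Theorem \ref{thmB}, with $\ba=\bb$ and all $\rho_j=1$, gives non-zero, non-negative, smooth functions $f,g\in\cC_\bb$ of $x$ with disjoint supports. By Lemma \ref{lemtest}(b) and scaling, $\scpr{T_f^{(t)}T_g^{(t)}1}{1}>0$ for all $t$.
\end{proof}

\section{Proof of Theorem \ref{thmD}}

By taking adjoints we may assume $p\le q$. Constants may now depend on $n,p,q,\sigma,\tau$. We say that a bilinear map $R$ has \emph{type} $(i,j)$ if $\norm{R(f,g)}\le C\abs{f}_i\abs{g}_j$ for $f,g\in C_b^\infty$.

\begin{lem}\label{lemtypes}
The remainder $R^{p,q}$ in \eqref{remainder} has the types $(p,q)$ and $(p,q+1)$, and also $(p-1,q+1)$ if $p\ge1$. In addition, $R^{p,p}$ has the types $(p+1,p)$ and $(p+1,p+1)$.
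\end{lem}

\begin{proof}
The first two types follow from Theorem \ref{thmA}, since $\omega_q(g,1)\le\min\{2\abs{g}_q,\abs{g}_{q+1}\}$. For the third, put $G=\dbar^\alpha g$ in \eqref{remainder} and write $\partial^\alpha f=\partial_iF$, where $F$ is a derivative of $f$ of order $p-1$. Then
\[(\partial_iF)\,\cR_uG=\partial_i(F\,\cR_uG)-F\,\cR_u\partial_iG.\]
By \eqref{taylorG}, both $\cR_uG$ and $\cR_u\partial_iG$ are bounded by $2(1+\abs{u})^{q-p+1}\abs{g}_{q+1}$, and Lemma \ref{lemPsi}(c) applies. Finally, $R^{p,p}=T_fT_g-S_p$ has type $(p+1,p)$ by taking adjoints, and type $(p+1,p+1)$ by \eqref{taylorH} with $p+1$ in place of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
\emph{Upper bounds.} Let $t=1$, and let $\varphi_i$ be a fixed mollifier rescaled to width $2^{-i}$. Put $f_0=f*\varphi_0$ and $f_i=f*(\varphi_i-\varphi_{i-1})$ for $i\ge1$. Then $f=\sum f_i$ in $C_b^\infty$, and
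\[\abs{f_i}_p\le C2^{-i\sigma}[f]_{p,\sigma}\quad(i\ge1),\qquad\abs{f_i}_{p+1}\le C2^{i(1-\sigma)}[f]_{p,\sigma}\quad(i\ge0).\]
Decompose $g=\sum g_j$ in the same way.

If $p=q$, estimate $R^{p,p}(f_i,g_j)$ using $p+1$ derivatives on a piece with index $0$, and $p$ derivatives on the others. Summing gives $\norm{R^{p,p}(f,g)}\le C[f]_{p,\sigma}[g]_{q,\tau}$.

If $p<q$ and $\sigma+\tau>1$, use $R^{p+1,q}$. Apply the type $(p+1,q+1)$ for $i=j=0$, the type $(p+1,q)$ for the other pairs with $i\le j$, and the type $(p,q+1)$ for $i>j$. As in Young's theory of integration \cite{Young}, the condition $\sigma+\tau>1$ ensures that
\[\sum_{i\le j}2^{i(1-\sigma)-j\tau}+\sum_{i>j}2^{j(1-\tau)-i\sigma}<\infty.\]
So again the remainder is at most $C[f]_{p,\sigma}[g]_{q,\tau}$.

For any $p<q$, Theorem \ref{thmA} gives a remainder bounded by $C\abs{f}_p[g]_{q,\tau}$. There is also a remainder having both types $(p,q)$ and $(p+1,q)$, namely $R^{p+1,q-1}$ if $q\ge p+2$ and $R^{p,p}$ if $q=p+1$. Decomposing only $f$, we see that it is bounded by $C[f]_{p,\sigma}\abs{g}_q$. Rescaling now gives all the upper bounds.

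\emph{Lower bounds.} Put $h=\sqrt t\le1$, and take $\chi$ as in the proof of Corollary \ref{cor}. The functions $h^{p+\sigma}\chi(x/h)$ and $h^{q+\tau}\chi(-x/h)$ have disjoint supports and bounded H\"older norms. Lemma \ref{lemtest}(b) gives $E_t\ge ch^{p+q+\sigma+\tau}$ in all cases.

It remains to treat $p<q$ and $\sigma+\tau\le1$. The entire function
\[I(\zeta)=\frac1{2\pi i}\oint_{\abs{s}=2}\frac{e^{\zeta^2s(1-s)}}{s^{p+1}(s-1)^{q+1}}\dd s\]
is not identically zero: since $p<q$, its coefficient of $\zeta^{2q}$ is $(-1)^q/q!$. Fix $\zeta>0$ with $I(\zeta)\ne0$.

Let $B$ be a bidifferential operator for which the supremum $E$ in the definition of $E_t$ is finite. Put $\xi(s)=2\zeta s/h$ and $\eta(s)=2\zeta(1-s)/h$. Then $B(e_{\xi(s)},e_{\eta(s)})=Q(s)e_{2\zeta/h}$ for a polynomial $Q$. By Lemma \ref{lemtest}(a), the function $\phi(s)=e^{\zeta^2s(1-s)}-Q(s)$ satisfies
\begin{equation}\label{phibound}
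\abs{\phi(s)}\le CE\,(1+\abs{s}/h)^{p+\sigma}(1+\abs{1-s}/h)^{q+\tau}\qquad(s\in\R),
\end{equation}
with $C$ independent of $h$ and $B$.

We claim that $\deg Q\le p+q$. If $\sigma+\tau<1$, this follows from \eqref{phibound}. If $\sigma+\tau=1$, we only get $\deg Q\le p+q+1$. In that case consider, for fixed $h$, the lacunary sums
\[f=\sum_{j=1}^N2^{-j(p+\sigma)}e_{\xi(2^j)},\qquad g=\sum_{j=1}^N2^{-j(q+\tau)}e_{\eta(2^j)}.\]
Their H\"older norms are bounded independently of $N$. The operator $T^{(t)}_fT^{(t)}_g-T^{(t)}_{B(f,g)}$ has a trigonometric polynomial as its symbol, and the coefficient of $e_{2\zeta/h}$ is $\sum_{j\le N}2^{-j(p+q+1)}\phi(2^j)$. By Lemma \ref{lemtest}(a), this stays bounded as $N\to\infty$. So the coefficient of $s^{p+q+1}$ in $Q$ vanishes, which proves the claim.

For small $h$, form the divided difference of $\phi$ at the $p+q+2$ nodes
\[0,h,\dots,ph\qquad\text{and}\qquad1,1+h,\dots,1+qh.\]
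It annihilates $Q$, so it does not depend on $B$, and it tends to $I(\zeta)$ as $h\to0$. Its coefficients are $O(h^{-p})$ at the first group of nodes and $O(h^{-q})$ at the second. By \eqref{phibound},
\[\tfrac12\abs{I(\zeta)}\le CE\,\big(h^{-p}h^{-q-\tau}+h^{-q}h^{-p-\sigma}\big).\]
Hence $E\ge ch^{p+q+\max\{\sigma,\tau\}}$.
\end{proof}

\section{Open problems}

Our results are sharp for classes of symbols and up to constants. They leave the following questions unanswered.

\paragraph{(1) Characterize the individual pairs that satisfy \eqref{expansion}.} For $n\ge2$, the identity $T^{(t)}_fT^{(t)}_g=T^{(t)}_{fg}$ holds for all bounded $f=f(z_1)$ and $g=g(z_2)$, so regularity alone cannot decide the matter. For $n=1$ we do not know whether this identity, for all $t>0$, forces one of two bounded symbols to be constant.

\paragraph{(2) Find the constant in the exponent.} For Gevrey classes, Theorem \ref{thmB} determines $\log E_t$ only up to a factor. Does $t^{1/(2s-1)}\log E_t$ converge, and does the limit still depend only on the combined scale?

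\paragraph{(3) Trade derivatives on other phase spaces.} Lemma \ref{lemPhi} relies on translations. It would be interesting to know whether Theorem \ref{thmB} has an analogue on analytic K\"ahler manifolds.

\end{document}
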